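\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\F{\mathcal F}
\def\gl{\mathfrak{gl}}

\begin{document}

\title[A column bound for the lower central series quotients]
{A column bound for the lower central series quotients of a free
associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrovolska and Etingof proved that the lower central series quotients
$B_m(A_n)$, $m\ge 3$, of a free associative algebra have polynomial growth.
They did so by showing that the Young diagram $D$ of any composition factor of
the $W_n$-module $B_m(A_n)$ has at most $(m-1)^2+2[\frac{n-2}{2}](m-1)$
squares. We give a short proof of their theorem, which works with one
generator at a time and rests on the identity $[ab,c]=[a,bc]+[b,ca]$. The proof
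shows that $D$ has at most $m-1$ columns. This bound is sharp, and for $n=2$ it
was conjectured by Arbesfeld and Jordan.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=A_n=\C\langle x_1,\dots,x_n\rangle$, $n\ge 2$, graded by the length of
words. The lower central series of $A$ is given by $L_1=A$ and
$L_{m+1}=[A,L_m]$, and its quotients are denoted by
$B_m=B_m(A_n)=L_m/L_{m+1}$. The space $B_1$ grows exponentially. Feigin and
Shoikhet \cite{FS} discovered that for $m\ge 2$ the Lie algebra $W_n$ of
polynomial vector fields on $\C^n$ acts on $B_m$, and that the composition
factors are tensor field modules $\F_D$, labeled by Young diagrams $D$. They
conjectured that these $B_m$ grow polynomially.

Dobrovolska and Etingof \cite{DE} proved the conjecture by bounding the number
$|D|$ of squares of $D$. They write $B_m$ as a quotient of the $m$-th tensor
power of the space of even differential forms. They then locate a large
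submodule of the kernel by means of a $W_n$-invariant ideal in a polynomial
ring in $mn$ variables, find the size of the quotient using Gr\"obner bases,
and compare Hilbert series. Arbesfeld and Jordan \cite{AJ} and Bapat and Jordan
\cite{BJ} kept this scheme and added further commutator identities, which
improved the estimate to $|D|\le 2m-3+2[\frac{n-2}{2}]$. A streamlined account
of the theory is given in \cite{AE}.

In this paper we prove the theorem of \cite{DE} by bounding the number of
columns of $D$. This number is detected by a single generator $x=x_1$, so one
can work in $A$ itself and dispense with the scheme above. The point is that
the expression
$$
[x,a_1[x,a_2[x,\dots a_{k-1}[x,a_k]\dots]]]
$$
lies in $L_{k+1}$ for all $a_j\in A$, in spite of the products inserted between
the brackets. This is an immediate consequence of the identity
\begin{equation}\label{cyc}
[ab,c]=[a,bc]+[b,ca].
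\end{equation}
It leads to the conclusion that $D$ has at most $m-1$ columns, whence
$|D|\le n(m-1)$. The latter inequality implies the bound of \cite{DE} except
when $m=3$ and $n$ is odd, and that case takes a few lines with Pieri's rule.
We do not recover the finer estimates for $|D|$ in \cite{AJ,BJ}.

For $n=2$ the column bound is one of the conjectures in the remark that closes
Section 4 of \cite{AJ}. We have not found a proof of it in the literature; the
results of \cite{BJ} give at most $2m-4$ columns for $m\ge 3$.

The tools we use are old. Identity \eqref{cyc} is basic in \cite{FS}.
Lemma \ref{kernel} is a one-variable form of the standard description of proper
polynomials (see \cite{Dr}), and the operator $P$ of Section \ref{proj} is the
extremal projector of $\mathfrak{sl}_2$ (see \cite{AST}). Vector fields in one
variable were applied to $B_m$ in \cite{CFZ}. The principle that a repeated
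letter pushes a product of commutators deeper into the filtration is used in
\cite{Da}, for the ideals $AL_m$. The vanishing of brackets with forms of high
rank, which we need for $m=3$, is an observation of \cite{DE}. We prove all of
these facts in the form in which we need them.

\begin{remark}
Any field of characteristic zero may be used in place of $\C$.
\end{remark}

\section{Results}

\subsection{Tensor field modules and the action of $W_n$}\label{prelim}

Let $V$ be the span of $x_1,\dots,x_n$. For a Young diagram $D$ with at most
$n$ rows, let $F_D\subset V^{\otimes |D|}$ be the corresponding irreducible
$\gl_n$-module. Vector fields act by Lie derivatives on the space
$SV\otimes F_D$ of polynomial tensor fields of type $D$. If $D$ has at least
two columns, then $\F_D$ is this whole space. Otherwise $\F_D$ is the subspace
of closed $|D|$-forms. In both cases the lowest graded piece of $\F_D$ is $F_D$,
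in degree $|D|$. We say that $\F_D$ \emph{occurs} in $B_m$ if it is a
composition factor of $B_m$, that is, if it is isomorphic to a subquotient.

We recall the results of \cite{FS} that define the action of $W_n$ (see also
\cite{AE}). Let $M_3=AL_3A$ and $\bar B_1=A/(L_2+M_3)$. Let $\Omega^{even}$ be
the space of even polynomial forms on $\C^n$, with the product
$\alpha*\beta=\alpha\wedge\beta+d\alpha\wedge d\beta$.
\begin{enumerate}
\item[(a)] There is an algebra isomorphism $\xi:\Omega^{even}\to A/M_3$ with
$\xi(x_i)=x_i$. The natural map $B_2\to A/M_3$ is injective.
\item[(b)] The commutator makes $\bar B=\bar B_1\oplus B_2\oplus B_3\oplus\cdots$
a graded Lie algebra generated by $\bar B_1$. The action of $W_n$ on $\bar B_1$
by Lie derivatives extends to an action on $\bar B$ by derivations preserving
each summand. The composition factors of $B_m$, $m\ge 2$, are of the form $\F_D$.
\end{enumerate}

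Suppose that $f$ is a linear form or a power of $x_1$. Then
\emph{the vector field $f\,\partial/\partial x_i$ acts on $\bar B$ as the
derivation of $A$ that sends $x_i$ to $f$ and kills the other generators.}
Indeed, both give derivations of $A/M_3\cong\Omega^{even}$, and they agree on
$x_1,\dots,x_n$. So they agree on $\bar B_1$, which generates $\bar B$.

\subsection{The main result}

Our goal is a simple proof of the following theorem of Dobrovolska and Etingof.
Square brackets around a number denote its integer part.

\begin{theorem}\label{main}
Let $m\ge 3$ and $n\ge 2$. If $\F_D$ occurs in $B_m(A_n)$, then
$$
|D|\le (m-1)^2+2\Big[\frac{n-2}{2}\Big](m-1).
$$
\end{theorem}

We obtain it from the column bound. Both theorems are proved in
Section \ref{proofs}.

\begin{theorem}\label{columns}
Let $m\ge 2$ and $n\ge 2$. If $\F_D$ occurs in $B_m(A_n)$, then $D$ has at most
$m-1$ columns.
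\end{theorem}

\begin{remark}\label{sharp}
Theorem \ref{columns} is sharp. The lowest graded piece of $B_m$ is the degree
$m$ part of the free Lie algebra. It contains the highest weight vector
$(\mathrm{ad}\,x_1)^{m-1}x_2$, so $\F_{(m-1,1)}$ occurs in $B_m$.
\end{remark}

\begin{corollary}
For $m,n\ge 2$ the $W_n$-module $B_m(A_n)$ has finite length, and the dimension
of its degree $\ell$ part is asymptotic to a positive multiple of $\ell^{n-1}$.
\end{corollary}

\begin{proof}
Only finitely many diagrams fit into an $n\times(m-1)$ rectangle. Each $\F_D$
has finite multiplicity, because the graded pieces of $B_m$ are finite
dimensional. Finally, $B_m$ is nonzero and starts in degree $m$, and every
$\F_D$ with $D$ nonempty has the stated growth.
\end{proof}

The next corollary was deduced in \cite{DE} from a computer calculation. The
numbers needed are small enough to be found by hand.

\begin{corollary}
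The $W_3$-module $B_3(A_3)$ is isomorphic to $\F_{(2,1,0)}$.
\end{corollary}

\begin{proof}
The module $\F_{(2,1,0)}$ occurs by Remark \ref{sharp}, and any other factor has
$|D|\le 4$ by Theorem \ref{main}. So it is enough to compare dimensions in
degrees $3$ and $4$, where $\F_{(2,1,0)}$ has dimensions $8$ and $24$. In degree
$3$, the space $B_3$ consists of Lie polynomials and has dimension $8$. In
degree $4$ there are $81$ words. The spaces $B_1$, $B_2$, $L_4$ consist of cyclic
words, closed $2$-forms (by (a)), and Lie polynomials, and have dimensions
$24$, $15$, $18$. This leaves $24$ for $B_3$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{columns}}\label{proofs}

\subsection{The derivation $\partial$ and its kernel}

Put $x=x_1$, and let $A^{(k)}\subset A$ be the span of the words of degree $k$
in $x$. Let $\partial,h,e$ be the derivations of $A$ that kill $x_2,\dots,x_n$
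and send $x$ to $1,x,x^2$, respectively. Thus $h$ acts on $A^{(k)}$ by $k$, and
$[\partial,e]=2h$. Like all derivations, they preserve every $L_m$. Set
$E=\ker\partial$ and $E_k=E\cap A^{(k)}$.

\begin{lemma}\label{kernel}
The space $E_k$ is spanned by the elements
\begin{equation}\label{span}
w_0[x,w_1[x,\dots w_{k-1}[x,w_k]\dots]],
\end{equation}
where the $w_j$ are words, possibly empty, in $x_2,\dots,x_n$. Moreover,
$E_k\cap[x,A]=[x,E_{k-1}]$ for $k\ge 1$.
\end{lemma}

\begin{proof}
Let $E'$ be the span of the elements \eqref{span} for all $k\ge 0$. Since
$\partial[x,a]=[x,\partial a]$, we have $E'\subset E$. The space
$\sum_{i\ge 0}E'x^i$ contains $1$ and is stable under left multiplication by
$x_2,\dots,x_n$. It is also stable under left multiplication by $x$, because
$xux^i=[x,u]x^i+ux^{i+1}$. Hence it is all of $A$.

If $a=\sum_{i=0}^s u_ix^i$ with $u_i\in E'$, then $\partial^sa=s!\,u_s$. So
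$a\in E$ forces $u_i=0$ for all $i>0$, which shows that $E=E'$. Applying the
same observation to $[x,a]=\sum_i[x,u_i]x^i$, we see that $[x,a]\in E$ forces
$[x,a]=[x,u_0]$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For $k\ge 1$ we have $[x,E_{k-1}]\subset L_{k+1}$, and
$[x_i,E_k]\subset L_{k+1}$ for $i\ge 2$.
\end{lemma}

\begin{proof}
Define subspaces $G_0=A$ and $G_{k+1}=[x,AG_k]$. Since $[x,b]x=[x,bx]$,
induction gives $G_kx\subset G_k$. For $a\in A$ and $g\in G_k$, identity
\eqref{cyc} gives
$$
[x,ag]=[xa,g]-[a,gx]\in[A,G_k].
$$
Thus $G_{k+1}\subset[A,G_k]$, and so $G_k\subset L_{k+1}$ for all $k$. By
Lemma \ref{kernel}, $[x,E_{k-1}]\subset G_k$, which proves the first inclusion.

Now let $\theta$ be the derivation that sends $x$ to $x_i$ and kills
$x_2,\dots,x_n$. It commutes with $\partial$, so $\theta E_k\subset E_{k-1}$.
For $u\in E_k$ we have
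$$
[x_i,u]=\theta[x,u]-[x,\theta u].
$$
By the first inclusion, the two terms on the right lie in $L_{k+2}$ and
$L_{k+1}$.
\end{proof}

\subsection{The projector $P$}\label{proj}

Fix $k\ge 2$, and define
$$
P=\sum_{i=0}^k c_i\,e^i\partial^i,\qquad\text{where }\ c_0=1,\quad
c_i=-\frac{c_{i-1}}{i(2k-1-i)}\quad(1\le i\le k).
$$

\begin{lemma}\label{projector}
We have $PA^{(k)}\subset E_k$ and $P(L_2\cap A^{(k)})\subset L_{k+1}$.
\end{lemma}

\begin{proof}
The relation $[\partial,e]=2h$ gives
$\partial e^ib=e^i\partial b+i(2j+i-1)e^{i-1}b$ for $b\in A^{(j)}$. Taking
$b=\partial^ia$ with $a\in A^{(k)}$, we get
$$
\partial Pa=\sum_{i=0}^k c_ie^i\partial^{i+1}a
-\sum_{i=1}^k c_{i-1}e^{i-1}\partial^ia=c_ke^k\partial^{k+1}a=0.
$$
This is the first statement.

Repeated use of \eqref{cyc} shows that $L_2=\sum_i[x_i,A]$. So
$L_2\cap A^{(k)}$ is spanned by the elements $[x_i,b]$ with $i\ge 2$,
$b\in A^{(k)}$, and the elements $[x,a]$ with $a\in A^{(k-1)}$. In the first
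case,
$$
P[x_i,b]=[x_i,Pb]\in[x_i,E_k].
$$
For the second, note that $[x,A]$ is stable under $\partial$ and $e$, since
$[x^2,a]=[x,xa+ax]$. Therefore, by Lemma \ref{kernel},
$$
P[x,a]\in E_k\cap[x,A]=[x,E_{k-1}].
$$
In both cases the result is in $L_{k+1}$ by Lemma \ref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{columns}}

Let $k$ be the number of columns of $D$. As $m\ge 2$, we may assume that
$k\ge 2$. Write $\F_D=N/N'$, where $L_{m+1}\subset N'\subset N\subset L_m$ are
the preimages of two $W_n$-submodules of $B_m$. By Section \ref{prelim}, the
derivations $\partial,h,e$ preserve $N$ and $N'$, and they act on $N/N'$ as the
vector fields $x_1^j\,\partial/\partial x_1$, $j=0,1,2$.

A highest weight vector of $F_D$, viewed as a constant tensor field, is a
nonzero element of $N/N'$ which is killed by $\partial$ and has $h$-eigenvalue
$k$. Since $N$ is $h$-stable, this element has a representative
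$v\in N\cap A^{(k)}$. We have $\partial v\in N'$, so $Pv\equiv v$ modulo $N'$.
In particular, $Pv\notin L_{m+1}$. On the other hand $v\in L_2$, so
$Pv\in L_{k+1}$ by Lemma \ref{projector}. Hence $k<m$. \qed

\subsection{Proof of Theorem \ref{main}}

The diagram $D$ has at most $n$ rows, so $|D|\le n(m-1)$ by
Theorem \ref{columns}. The required bound equals $(m-1)(m-3+2[n/2])$, which is
at least $n(m-1)$ unless $m=3$ and $n$ is odd.

In this remaining case we must show that $|D|\le 2n-2$. Let $R$ be the
rectangle with $n$ rows and two columns. Then $D\subset R$, so if $|D|>2n-2$,
then $D$ is $R$ or $R$ with one square removed. Either way, the $\gl_n$-module
$\F_D=SV\otimes F_D$ contains $F_R$. It therefore suffices to show that $F_R$ is
not a $\gl_n$-constituent of $B_3$.

For $\alpha,\beta\in\Omega^{even}$, the $*$-commutator of $\alpha$ and $\beta$
is $2\,d\alpha\wedge d\beta$, which vanishes if $\alpha$ has rank $n-1$. By (a)
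and (b), forms of rank $n-1$ thus give central elements of $\bar B$. Since
$L_2=[V,A]$, we have $B_3=[\bar B_1,[V,\bar B_1]]$, and the forms of rank $n-1$
may be omitted from both copies of $\bar B_1$. So the $\gl_n$-module $B_3$ is a
quotient of a direct sum of modules
$$
(S^aV\otimes\Lambda^pV)\otimes V\otimes(S^bV\otimes\Lambda^qV),
\qquad p,q\le n-3.
$$
By Pieri's rule \cite{Ful}, every constituent of such a module has at least
$\max(a,b)$ columns. A constituent with two columns therefore has
$a+b+p+q+1\le 5+2(n-3)=2n-1$ squares at most, and cannot be $F_R$. \qed

\begin{thebibliography}{AST}

\bibitem[AE]{AE} N. Abughazalah, P. Etingof, \emph{On properties of the lower
central series of associative algebras}, J. Algebra Appl. 15 (2016), 1650187;
arXiv:1508.00943.

\bibitem[AJ]{AJ} N. Arbesfeld, D. Jordan, \emph{New results on the lower central
series quotients of a free associative algebra}, J. Algebra 323 (2010),
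1813--1825; arXiv:0902.4899.

\bibitem[AST]{AST} R. M. Asherova, Yu. F. Smirnov, V. N. Tolstoy,
\emph{Projection operators for simple Lie groups}, Theoret. and Math. Phys. 8
(1971), 813--825.

\bibitem[BJ]{BJ} A. Bapat, D. Jordan, \emph{Lower central series of free
algebras in symmetric tensor categories}, J. Algebra 373 (2013), 299--311;
arXiv:1001.1375.

\bibitem[CFZ]{CFZ} K. Cordwell, T. Fei, K. Zhou, \emph{On lower central series
quotients of finitely generated algebras over $\mathbb Z$}, J. Algebra 423
(2015), 559--572; arXiv:1309.1237.

\bibitem[Da]{Da} R. Dangovski, \emph{On the maximal containments of lower
central series ideals}, arXiv:1509.08030.

\bibitem[DE]{DE} G. Dobrovolska, P. Etingof, \emph{An upper bound for the lower
central series quotients of a free associative algebra}, Int. Math. Res. Not.
2008, rnn039; arXiv:0801.1997.

\bibitem[Dr]{Dr} V. Drensky, \emph{Free Algebras and PI-Algebras}, Springer,
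Singapore, 2000.

\bibitem[FS]{FS} B. Feigin, B. Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a
$W_n$-action on the consecutive commutators of free associative algebras},
Math. Res. Lett. 14 (2007), 781--795; arXiv:math/0610410.

\bibitem[Ful]{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\end{thebibliography}

\end{document}
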